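\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Mm}{\mathbf M}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Kk}{\mathbb K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Effective adjunction and irreducible Calabi--Yau fibres]{The effective adjunction conjectures reduce to irreducible Calabi--Yau fibres}
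\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Liu and Xue proved that the effective adjunction conjecture of Prokhorov and Shokurov is equivalent to Li's variant for real coefficients. We show that both are equivalent to one special case: there is no boundary, and the fibre is an irreducible Calabi--Yau variety of bounded Picard number on which every non-zero effective divisor is big. This case remains open.

We also prove both conjectures, in every relative dimension, when the maximal rationally connected quotient of the fibre has no Calabi--Yau factor, or only factors fibred in abelian varieties or K3 surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our ground field is $\Cc$. An lc-trivial fibration $f\colon(X,B)\to Z$ is understood as in \cite{HLX23}, with $X$ and $Z$ projective and $B\geq0$ over the generic point of $Z$. Its moduli part is denoted by $\Mm$.

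\begin{conj}[{\cite[Conjecture 7.13]{PS09}}]\label{conj:ps}
For every $d$ and every finite set $\Gamma\subset\Qq\cap[0,1]$ there is a positive integer $I$ such that $I\Mm$ is base-point-free whenever $f$ has relative dimension $d$ and the horizontal coefficients of $B$ lie in $\Gamma$.
\end{conj}

\begin{conj}[{\cite[Conjecture 3.5(1)]{Li20}, \cite[Conjecture 1.3]{HLX23}}]\label{conj:li}
For every $d$ and every DCC set $\Gamma\subset[0,1]$ there are a positive integer $I$ and a finite set $\Gamma_0\subset(0,1]$ with the following property. If $f$ has relative dimension $d$ and the horizontal coefficients of $B$ lie in $\Gamma$, then $I\Mm$ is a convex combination of base-point-free $\mathbf b$-divisors with weights in $\Gamma_0$.
\end{conj}

Han, Liu and Xue \cite[Theorem 1.4]{HLX23} proved that these conjectures are equivalent. They hold for $d=1$ by \cite{PS09}, and for $d=2$ by \cite{ABB23,EFG25}; see \cite[\S4]{FX26}, which also treats fibrations of relative dimension three that factor non-trivially. Conjecture \ref{conj:ps} is known without boundary for abelian fibres, and for primitive symplectic fibres of fixed second Betti number \cite[Theorem C]{EFG25}. In general, $\Mm$ is $\mathbf b$-semiample \cite{BFMT25} and has bounded denominators \cite{OAI26b,HLS26}. Neither fact bounds the multiple which is free.

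We extend the equivalence of \cite{HLX23} by removing the boundary and all but one kind of fibre.

\begin{defn}\label{defn:icy}
A projective variety $Y$ of dimension $n\geq3$ with canonical singularities and $K_Y\sim0$ is an \emph{irreducible Calabi--Yau variety} if no quasi-\'etale cover of $Y$ has a non-zero reflexive form of degree strictly between $0$ and $n$. A projective klt variety with torsion canonical class has a quasi-\'etale cover which is a product of an abelian variety, irreducible symplectic varieties and irreducible Calabi--Yau varieties \cite[Theorem 1.5]{HP19}. We call this a \emph{decomposition}, and the factors of the last kind its \emph{Calabi--Yau factors}.
\end{defn}

\begin{thm}\label{thm:main}
For every positive integer $d$ there is a constant $\rho_d$ such that the following statements, each taken in all relative dimensions at most $d$, are equivalent.
\begin{enumerate}
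\item Conjecture \ref{conj:li} holds.
\item Conjecture \ref{conj:ps} holds.
\item Conjecture \ref{conj:ps} holds when $B$ has no horizontal part and the geometric generic fibre $F$ is an irreducible Calabi--Yau variety.
\item Conjecture \ref{conj:ps} holds when, in addition, $F$ is $\Qq$-factorial, $\rho(F)\leq\rho_d$, and every non-zero effective divisor on $F$ is big.
\end{enumerate}
\end{thm}

The fibres in (4) have no fibration and no divisorial contraction, even after flops. We do not prove (4) for any $d\geq3$, so the conjectures themselves remain open. The implication $(4)\Rightarrow(3)$ uses the existence of good minimal models, from the recent preprints \cite{OAI26a,HJL26}. Nothing else in this paper depends on it.

The reduction also proves new cases. The maximal rationally connected (MRC) quotient of a resolution of the geometric generic fibre has a terminal model with torsion canonical class (Proposition \ref{prop:mrc}). We call such a model a \emph{reduced fibre} of $f$.

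\begin{thm}\label{thm:cases}
Conjectures \ref{conj:ps} and \ref{conj:li} hold, in every relative dimension, for the fibrations whose reduced fibre has a decomposition with all Calabi--Yau factors in $\mathcal C$. Here $\mathcal C$ is any one of the following classes, on which the constants may depend:
\begin{enumerate}
\item the empty class;
\item the irreducible Calabi--Yau varieties isomorphic in codimension one to one fibred in abelian varieties or K3 surfaces;
\item any class that is birationally bounded in each dimension, and closed under quasi-\'etale covers and isomorphisms in codimension one.
\end{enumerate}
\end{thm}

Case (1) includes all primitive symplectic fibres, with no hypothesis on Betti numbers. By case (3), both conjectures follow from the birational boundedness of irreducible Calabi--Yau varieties.

\begin{cor}\label{cor:three}
Both conjectures hold in relative dimension three outside the following case: $B$ has no horizontal part, and the reduced fibre is covered by an irreducible Calabi--Yau threefold which is not isomorphic in codimension one to a fibred one.
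\end{cor}

\noindent\textit{Idea of the proof}. The constant $I$ does not depend on $\dim Z$, so a base change costs only the degree of its Stein factorization. Mori fibre spaces remove the boundary, by the tower argument of \cite[Theorem 7.6]{Fil20}. After base change to the total space the fibre has a rational point, and its decomposition is then defined over an extension of bounded degree.

To reach (4) we must control the monodromy action on divisor classes. For this we bound the rank of the class group (Theorem \ref{thm:class}). For manifolds, bounds for Picard numbers are due to K.~Xu \cite{Xu26}, and bounds for $b_2$ of hyperk\"ahler manifolds are in \cite{FWZ26}. Related bounds for Hodge ranks of singular varieties are in \cite{OAI26c,HLS26}. Seshadri constants and jets along the diagonal are used in \cite{OAI26c,HLS26,Xu26}, and we use them too. We need canonical singularities and a non-closed field, and our last step is an argument with Frobenius direct images.

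\section{Preliminaries}

\subsection{Notations and definitions}

A \emph{function field} is a finitely generated extension $\Kk$ of $\Cc$. We run minimal model programs \cite{BCHM10} over $\Kk$ by spreading out, and apply results on complex varieties over $\bar\Kk\cong\Cc$. Let $\Val(\Kk)$ be the set of valuations $v=c\ord_P$, where $c\in\Qq_{>0}$ and $P$ is a prime divisor on a normal projective model of $\Kk/\Cc$. For a non-zero rational $I$-canonical form $\eta$ of $\Kk/\Cc$, put $A_v(\eta)=c(1+\frac1I\ord_P\eta)$.

\begin{defn}
A \emph{Calabi--Yau pair over $\Kk$} is a geometrically integral projective lc pair $(F,B)$ over $\Kk$, with $B\geq0$ rational and $K_F+B\sim_\Qq0$. Let $\Lambda_I(F,B)$ consist of $0$ and the rational $I$-canonical forms of $F/\Kk$ with divisor $-IB$. It has dimension at most one over $\Kk$. For $0\neq\omega\in\Lambda_I(F,B)$ and $v\in\Val(\Kk)$, put
\[
m_v(\omega)=\inf\{A_w(\omega\otimes\eta)\mid w\in\Val(\Kk(F)),\ w|_\Kk=v\}-A_v(\eta).
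\]
This does not depend on $\eta$. We call $\omega$ \emph{regular} if $m_v(\omega)\geq0$ for all $v$. The pair is \emph{$I$-free} if $\Lambda_I(F,B)\neq0$ and for each $v$ some regular $\omega$ has $m_v(\omega)=0$. We omit $B$ when it is zero.
\end{defn}

We have $m_v(\omega^a)=m_v(\omega)$, and $m_v(\phi\omega)=m_v(\omega)+v(\phi)/I$ for $\phi\in\Kk^*$. Suppose that $(F,B)$ is the generic fibre of $f$. The infimum above computes log canonical thresholds, so $\sum_Pm_{\ord_P}(\omega)P$ is the representative of the base moduli part determined by $\omega$. The regular forms are the sections of $I\Mm$. Hence \emph{$I\Mm$ is base-point-free if and only if $(F,B)$ is $I$-free}. Every Calabi--Yau pair over $\Kk$ arises as such a generic fibre.

\subsection{Results on moduli parts}

\begin{thm}[{\cite[Theorem 3.4 and \S4]{HLX23}}]\label{thm:hlx}
Given $d$ and a DCC set $\Gamma$, there are finite sets $\Gamma'\subset\Qq\cap[0,1]$ and $\Gamma_0\subset(0,1]$ with the following property. For $f$ as in Conjecture \ref{conj:li}, $\Mm$ is a convex combination, with weights in $\Gamma_0$, of moduli parts of lc-trivial fibrations $f\colon(X,B_i)\to Z$ with horizontal coefficients in $\Gamma'$.
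\end{thm}

\begin{lem}\label{lem:formal}
Let $(F,B)$ be a Calabi--Yau pair over $\Kk$, let $0\neq\omega\in\Lambda_I(F,B)$, and let $\Kk'\supset\Kk$ be a function field.
\begin{enumerate}
\item The numbers $m_v(\omega)$ are preserved by generically finite crepant pull-back. In particular, $I$-freeness is a crepant birational invariant.
\item For $u\in\Val(\Kk')$ we have $m_u(\omega_{\Kk'})=m_{u|_\Kk}(\omega)$, read as $0$ if $u|_\Kk$ is trivial.
\item On a product, $m_v(\omega_1\otimes\omega_2)=m_v(\omega_1)+m_v(\omega_2)$.
\item Let $e$ be the degree of the algebraic closure of $\Kk$ in $\Kk'$. If $(F,B)_{\Kk'}$ is $I$-free, then $(F,B)$ is $eI$-free.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the Hurwitz formula. Part (2) is the base change property of moduli parts \cite[Proposition 3.1]{Amb05}, \cite{FG14}. For (3), take the infimum first over the valuations above a given $u\in\Val(\Kk(F_1))$. By (2) this gives $m_v(\omega_2)+A_u(\omega_1\otimes\eta)$. Then vary $u$ above $v$.

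For (4), $\Lambda_I$ commutes with field extension, so we may fix $\omega\neq0$. If $\phi\omega$ is regular over $\Kk'$, then $u(\phi)\geq0$ for all $u$ trivial on $\Kk$, by (2). Thus $\phi$ is algebraic over $\Kk$, and we may assume $[\Kk':\Kk]=e$. The number $m_v(\operatorname{Nm}(\phi)\omega^e)$ is a weighted average of the finitely many $m_u(\phi\omega)$ with $u|_\Kk=v$. So it is non-negative for every regular $\phi\omega$, and for given $v$ it is zero for a general one.
\end{proof}

\begin{lem}[cf. {\cite[Theorem 7.6]{Fil20}}]\label{lem:tower}
Let $(F,B)$ be a Calabi--Yau pair over $\Kk$ of dimension at most $d$, with coefficients in a finite set $\Gamma$. Let $F\to W$ be a contraction whose generic fibre is $I$-free. There is a finite set $\Gamma'$ of rational numbers, depending only on $d,\Gamma,I$, such that the following holds. If every Calabi--Yau pair $(W,\Delta)$ with coefficients in $\Gamma'$ is $J$-free, then $(F,B)$ is $IJ$-free.
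\end{lem}

\begin{proof}
Fix $0\neq\omega\in\Lambda_N(F,B)$ with $I\mid N$, and let $\sigma$ be a regular $I$-canonical form of the generic fibre. Write $\omega=\sigma^{N/I}\otimes\theta$ and put $\Delta=-\frac1N\operatorname{div}_W\theta$. For $u\in\Val(\Kk(W))$, the definitions give
\begin{equation}\label{eq:tower}
\inf_{w|_{\Kk(W)}=u}A_w(\omega\otimes\eta)=m_u(\sigma)+A_u(\theta\otimes\eta).
\end{equation}

Fix $v\in\Val(\Kk)$. Choose a morphism $Y\to Z$ of smooth projective models of $\Kk(W)$ and $\Kk$, whose generic fibre dominates $W$ and such that $v$ is a divisor on $Z$. Take $Y$ so high that $m_u(\sigma)=u(D_\sigma)/I$ for all $u$, where $D_\sigma$ moves in a free linear system on $Y$. The divisor $\Xi=-\frac1N\operatorname{div}_Y(\theta\otimes\eta)-\frac1ID_\sigma$ does not depend on $\sigma$. We may assume that $\Xi$ and the fibre over $v$ together have simple normal crossing support. Now take $\sigma$ general.

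By \eqref{eq:tower}, a horizontal prime divisor $P$ has coefficient $1-t_P$ in $\Xi$, where $t_P\geq0$ is the log canonical threshold over the generic point of $P$. If $P$ lies on $W$, then $t_P\leq1$ because $B\geq0$. So $(W,\Delta)$ is a Calabi--Yau pair with coefficients $1-t_P$ or $1/I$. By the ACC for log canonical thresholds and the global ACC \cite[Theorems 1.1, 1.5]{HMX14}, these lie in a fixed finite set $\Gamma'$.

By \eqref{eq:tower}, $m_{v'}(\omega)\geq m_{v'}(\theta)$ for all $v'\in\Val(\Kk)$. Equality holds at $v$: the number $m_v(\theta)$ is computed by a component $u$ of the fibre over $v$, and $m_u(\sigma)=0$. These relations persist when $\theta$ is raised to a power or multiplied by an element of $\Kk^*$. So if $\theta'\in\Lambda_{IJ}(W,\Delta)$ is regular with $m_v(\theta')=0$, then $\sigma^J\otimes\theta'\in\Lambda_{IJ}(F,B)$ has the same two properties.
\end{proof}

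The next statement is an effective form of \cite{BFMT25} for bounded fibres. For denominators, compare \cite{BDS20}.

\begin{prop}\label{prop:bounded}
In each of the following situations there is one integer $I$ such that all the Calabi--Yau pairs considered are $I$-free.
\begin{enumerate}
\item The pairs $(F,B)_{\bar\Kk}$ are log bounded, with coefficients in a fixed finite set.
\item We have $B=0$, $F$ is canonical, $K_F\sim0$, $h^1(\Oo_F)=0$, and the varieties $F_{\bar\Kk}$ are birationally bounded.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent\textbf{Step 1}. We embed the pairs in (1) over their own fields.

Choose a very ample $A$ on $F_{\bar\Kk}$ without higher cohomology, for which $F$ and $B$ have bounded degree. The rank and torsion of the N\'eron--Severi group are bounded, and the Galois group acts on it through a finite group. By Minkowski's bound for finite subgroups of $\mathrm{GL}_r(\mathbb Z)$, the class of $A$ is fixed over an extension of bounded degree. Let $P$ be the corresponding geometrically irreducible component of the Picard scheme. Over the function field of $P\times F$, the variety $F$ has a rational point, so the generic point of $P$ is a line bundle, and it is very ample. By Lemma \ref{lem:formal}(4), we may assume that $(F,B)$ is a $\Kk$-point of a fixed product of Hilbert schemes.

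\medskip
\noindent\textbf{Step 2}. We prove (1).

By Noetherian induction it suffices to treat the points mapping into a dense open subset of a subvariety $T$ in which their images are dense. Shrink $T$ so that the fibres are normal and have a simultaneous log resolution. Let $\tilde B$ be the strict transform of the boundary plus the reduced exceptional divisor. After an \'etale base change, a relation $K+\tilde B\equiv\sum a_iE_i$, with $a_i\geq0$ and $E_i$ exceptional, passes from one of our fibres to the generic fibre. By \cite{Gon11} it is a $\Qq$-linear equivalence there. Hence the generic fibre over $T$ is a Calabi--Yau pair.

By \cite[Theorem 1.5]{BFMT25}, this pair is $I$-free for some $I$, and its moduli part descends to a smooth projective model of $T$. After shrinking $T$, the moduli part is the canonical extension of the Hodge line of a variation of Hodge structures on $T$; see \cite[\S8.4]{Kol07}, \cite{FG14}. It therefore commutes with pull-back along every morphism whose image meets $T$. So all $\Kk$-points of $T$ are $I$-free.

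\medskip
\noindent\textbf{Step 3}. We deduce (2).

Consider a smooth projective family containing a model of $F_{\bar\Kk}$. Its generic fibre has $h^0(K)=1$, and has numerical dimension zero by semicontinuity. So it has a terminal minimal model \cite{Gon11}, which spreads over an open set. By Noetherian induction, $F_{\bar\Kk}$ has a terminal minimal model $F^\circ$ in a bounded family.

We may assume $F$ terminal. Then $F_{\bar\Kk}$ and $F^\circ$ are isomorphic in codimension one, and $\Cl(F_{\bar\Kk})$ has bounded rank. Over an extension of bounded degree the Galois group acts trivially on $\Cl(F_{\bar\Kk})_\Qq$. Take the transform of an ample divisor on $F^\circ$, and sum its conjugates. The ample model of this sum is a form of $F^\circ$, so (1) and Lemma \ref{lem:formal} apply.
\end{proof}

\section{A bound for the class group}

\begin{thm}\label{thm:class}
For every $n\geq2$ there are constants $M$ and $C$ with the following property. Let $X$ be a geometrically integral projective variety of dimension $n$ over a function field $\Kk$, with canonical singularities, $K_X\sim0$ and $h^1(\Oo_X)=0$. Let $H$ be ample and put $h=(H^n)^{1/n}$. Assume that
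\begin{enumerate}
\item[(a)] for every dominant rational map $X\dashrightarrow T$ over $\Kk$ with $0<\dim T<n$, the components of the general fibre are of general type, and
\item[(b)] $D\cdot H^{n-1}\geq Mh^{n-1}$ for every non-zero effective Weil divisor $D$ over $\Kk$.
\end{enumerate}
Then $h^1(X,\Omega_X^{[1]})\leq C$ and $\operatorname{rank}\Cl(X_{\bar\Kk})\leq C$.
\end{thm}

In this section $c$ and $C$ denote positive constants which depend only on $n$ and may change from line to line. We take $M$ large compared with them, and write $\mathcal E(k)=\mathcal E\otimes H^{k}$. The hypotheses are invariant under scaling $H$. So we may assume that $H$ is very ample and, by \cite{Miy87}, that $\Omega_X$ is semistable of degree zero on a general complete intersection curve $\ell_0\subset X^\reg$. By (b),
\begin{equation}\label{eq:mult}
\text{an effective divisor over $\Kk$ of degree $\leq aH^n$ has multiplicities $\leq ah/M$.}
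\end{equation}

The first lemma holds in any characteristic.

\begin{lem}\label{lem:count}
Let $\mathcal E$ be a vector bundle on $X^\reg$ whose line subbundles on $\ell_0$ have degree at most $mH^n$, where $m\in\mathbb N$. Then every subsheaf of rank $r$ has at most $rH^n\binom{m+n}{n}$ independent sections.
\end{lem}

\begin{proof}
Take successive vanishing orders $a_1,\dots,a_n$ along the flag of hyperplane sections defining $\ell_0$, ending at a point of $\ell_0$. Each vector of orders accounts for at most $r$ sections. It satisfies $a_n\leq(m-a_1-\dots-a_{n-1})H^n$, and there are at most $H^n\binom{m+n}{n}$ such vectors.
\end{proof}

The next lemma is a version of \cite[Lemma 3.2]{HLS26}. We include a proof because the fibration has to be defined over $\Kk$.

\begin{lem}\label{lem:seshadri}
The Seshadri constant of $H$ at a geometric generic point $x$ is at least $ch$.
\end{lem}

\begin{proof}
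Let $\mathfrak d_t(x)$ be the set of effective $D\sim_\Qq H$ with $\mult_xD\geq t$. It is non-empty for $t<h$. Let $Z_t(x)$ be the union of the components through $x$ of its base locus. By the differentiation lemma \cite[Proposition 2.3]{EKL95}, \cite{AI20}, every member of $\mathfrak d_{2t}(x)$ has multiplicity at least $t$ along every component of $Z_t(x)$.

Put $t_i=2^{i-n}h$, and suppose that a curve $\ell\ni x$ has $H\cdot\ell<t_0\mult_x\ell$. Choose components $V_i$ of $Z_{t_i}(x)$ with $\ell\subset V_0\subset\dots\subset V_{n-1}\neq X$. Two consecutive ones coincide, so some $V\supset\ell$ is a component of both $Z_t(x)$ and $Z_{2t}(x)$, with $t\geq t_0$.

Let $y$ be a generic point of $V$. Then $\mathfrak d_{2t}(x)\subset\mathfrak d_t(y)$. As $y$ lies on no other component of the base locus of $\mathfrak d_{2t}(x)$, we get $Z_t(y)\subset V$. The points $x$ and $y$ are conjugate over $\Kk$, so $Z_t(y)$ has a component of dimension $\dim V$. Thus $Z_t(y)=V$, and by conjugacy $Z_t(x)=V$ too. Hence $x\mapsto Z_t(x)$ is a rational map over $\Kk$ to a Chow variety, with fibre $V$ through $x$. By (a), $V$ is of general type.

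Using $\mathfrak d_{2t}(x)$ and tie-breaking, we find $\Delta\sim_\Qq\gamma H$ with $\gamma\leq2n/t$ such that $V$ is an lc centre of $(X,\Delta)$ with a unique lc place. By \cite[Theorem 4.2]{HMX14}, $\gamma H-K_{V^\nu}$ is pseudo-effective on the normalization $V^\nu$. On a suitable resolution of $V$, the moving part $P$ of $|m_0K|$ is free and birational for some $m_0=m_0(n)$ \cite{HM06}, and $m_0\gamma H-P$ is pseudo-effective. Since $x$ is a generic point of the fibre $V$, we obtain $m_0\gamma H\cdot\ell\geq P\cdot\ell\geq\mult_x\ell$. Thus $H\cdot\ell/\mult_x\ell\geq t_0/(2nm_0)$.
\end{proof}

Fix $k\gg0$. By Lemma \ref{lem:seshadri} there are sections $s_1,\dots,s_R\in H^0(X,kH)$ whose $j$-jets form a basis at the generic point, where $j=\lfloor ckh\rfloor$ and $R=\binom{j+n}{n}$.

Let $U\subset X_{\bar\Kk}$ be the open set of quotient singularities. Its complement has codimension at least three \cite[Proposition 9.3]{GKKP11}. Let $\mathcal U\to U$ be the associated smooth orbifold, with cotangent bundle $\Omega$ and tangent bundle $\mathcal T$.

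\begin{lem}\label{lem:nef}
There is a closed set $\Sigma\subset U$ of codimension at least two with the following property. For every non-constant map $\ell\to\mathcal U$ from a smooth projective curve whose image is not in $\Sigma$, we have $\mu_{\min}(\mathcal T|_\ell)\geq-\frac ChH\cdot\ell$.
\end{lem}

\begin{proof}
\noindent\textbf{Step 1}. We construct many symmetric differentials.

Put $\epsilon=\frac14(8n)^{1-n}$ and $R_i=\operatorname{rank}\Sym^i\Omega$, and let $m=(N+1)k$ for an integer $N$ to be chosen. Filter $H^0(NkH)\otimes H^0(kH)$ by the order of vanishing along the diagonal of $X\times X$. The $i$-th graded piece embeds in $H^0(\Sym^i\Omega(m))$, and generates a subsheaf of some rank $r_i$. A non-zero sum $\sum u_\beta\otimes s_\beta$ vanishes to order at most $j$. So Lemma \ref{lem:count} gives
\[
R\,h^0(NkH)\leq H^n\binom{m+n}{n}\sum_{i\leq j}r_i.
\]
Choose $N=N(n)$ with $(N/(N+1))^n>1-\epsilon/2$. We have $R=\sum_{i\leq j}R_i$, and the terms with $i\geq j/2$ make up at least half of this sum. As $k\gg0$, some $i\in[j/2,j]$ has $r:=r_i>(1-\epsilon)R_i$. Note that $mh\leq Ci$.

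Choose generically independent $\sigma_1,\dots,\sigma_r\in H^0(\Sym^i\Omega(m))$ over $\Kk$, and put $\theta=\sigma_1\wedge\dots\wedge\sigma_r$. By semistability, the divisorial zeros of $\theta$ have degree at most $rmH^n$. By \eqref{eq:mult}, outside a set $\Sigma$ of codimension at least two containing the singular locus,
\begin{equation}\label{eq:theta}
\mult_x\theta\leq CR_i\,i/M.
\end{equation}

\medskip
\noindent\textbf{Step 2}. We bound slopes on curves.

Put $\mu=-\mu_{\min}(\Omega|_\ell)$. As $\det\Omega$ is trivial, $\mu_{\max}(\Omega|_\ell)\leq(n-1)\mu$. It therefore suffices to prove $\mu\leq\frac{4m}{i}H\cdot\ell$. Suppose that this fails. After a finite cover of $\ell$ there is a line bundle quotient $\mathcal Q$ of $\Omega|_\ell$ with $-\mu\leq\deg\mathcal Q\leq-\mu/2$. It lifts $\ell$ to $P=\mathbb P(\Omega)$, and the Euler sequence gives $\mu_{\max}(\Omega_P|_\ell)\leq n\mu$.

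View $\sigma_\beta$ as a section of $\Oo_P(i)\otimes H^m$, and let $a$ be its order of vanishing at a general point of $\ell$. Its $a$-jet is a non-zero section of $\Sym^a\Omega_P|_\ell\otimes\mathcal Q^i(m)$. Hence $an\mu-i\mu/2+mH\cdot\ell\geq0$, and so $a\geq i/4n$.

Let $x$ be the image of that general point in $U$. Write $\sigma_\beta=\sum_\alpha c_{\beta\alpha}y^\alpha$ in affine coordinates $y\in\mathbb A^{n-1}$ on the fibres of $P$, centred at the point of $\ell$. Then $\mult_xc_{\beta\alpha}\geq i/8n$ whenever $|\alpha|\leq i/8n$. At least $2\epsilon R_i$ of the $R_i$ exponents satisfy this inequality, and every $r\times r$ minor of $(c_{\beta\alpha})$ involves at least $\epsilon R_i$ of them. Thus $\mult_x\theta\geq\epsilon R_i\,i/8n$. For large $M$ this contradicts \eqref{eq:theta}.
\end{proof}

The Wronskian of $s_1,\dots,s_R$ is the determinant of their $j$-jets. It is a section of $RkH$, since $K_X\sim0$. Let $\Theta$ be its divisor, and put $b=\lfloor j/2n\rfloor$. The \emph{leading exponent} of a section at a smooth point is its lowest exponent in local coordinates, for a monomial order refining the degree.

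\begin{lem}\label{lem:box}
Let $x$ be a smooth point off $\Theta$, or a general point of a geometric component of $\Theta$. Then every integer point of $[b,2b]^n$ is the leading exponent at $x$ of a section of $2kH$.
\end{lem}

\begin{proof}
By \eqref{eq:mult}, $\mult_x\Theta\leq CRj/M$. Fix a small $\delta=\delta(n)>0$. If $q$ independent combinations of the $s_\beta$ vanish at $x$ to order greater than $(1+\delta)j$, then $\mult_x\Theta\geq q\delta j$. So $q\leq CR/(\delta M)$. At most $C\delta R$ exponents have degree in $(j,(1+\delta)j]$. Hence, for large $M$, fewer than $\frac12(b+1)^n$ exponents of degree at most $j$ fail to be leading exponents of sections of $kH$. Given $\alpha\in[b,2b]^n$, some $\alpha'\in[0,b]^n$ therefore has both $\alpha'$ and $\alpha-\alpha'$ occurring. Multiply the two sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Put $E=\Omega_X^{[1]}|_U$. We first show that $h^1(U,E)\leq C$. This bounds $h^1(X,\Omega_X^{[1]})$, since reflexivity makes the restriction map on $H^1$ injective.

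\medskip
\noindent\textbf{Step 1}. We pass to positive characteristic.

Choose general hyperplane sections $X_{\bar\Kk}=X_0\supset\dots\supset X_{n-2}=S$. Then $S\subset U$ and $S\cap\Sigma$ is finite. Put $S^\circ=S\cap X^\reg$. Take a finite cover $S'\to S$ by a normal projective surface which maps to $\mathcal U$. By Lemma \ref{lem:nef}, the twist $\mathcal T|_{S'}\langle\gamma H\rangle$ is ample for some rational $0<\gamma\leq C/h$. By Serre vanishing and Castelnuovo--Mumford regularity, the direct image on $S$ of $\Sym^a\mathcal T|_{S'}(\lceil\gamma a\rceil)$ is globally generated for $a\gg0$. Taking traces, we find $a_0\geq h$ such that
\begin{equation}\label{eq:sym}
\Sym^a\mathcal T(\lceil\gamma a\rceil)|_{S^\circ}\text{ is globally generated for }a_0\leq a<2a_0.
\end{equation}

Take $e$ independent classes in $H^1(U,E)$. They define an extension $\mathcal V$ of $\Oo_U^{\oplus e}$ by $E$ with $h^0(\mathcal V)=h^0(E)$. Spread out all the data, including one general point on each component of $\Theta$. Reduce to an algebraically closed field of characteristic $p\gg0$, and keep the notation. Generic base change for the reflexive extensions to $X$ preserves $h^0(\mathcal V)$ and $h^0(E)$. So it suffices to bound $h^1(U,E)$ in characteristic $p$.

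Let $\Fr$ be the Frobenius morphism and let $\Ff$ be the reflexive hull of $\Fr^*E$ on $U$. On an orbifold chart, $\Ff$ is the sheaf of invariants of a vector bundle under a group of order prime to $p$. Hence it is maximal Cohen--Macaulay.

\medskip
\noindent\textbf{Step 2}. We find a large trivial subbundle of a Frobenius direct image.

Put $q=\lfloor(p-1)/2b\rfloor$ and $k_1=2kq$, so that $k_1h\leq Cp$. Let $G=\Fr_*\Oo(k_1)$, a bundle of rank $p^n$ on $X^\reg$. Its fibre at $x$ is $\Oo_x/\mathfrak m_x^{[p]}$. Lemma \ref{lem:box} remains true off $\Theta$ and at the chosen points of $\Theta$. Products of $q$ sections realize all exponents in $[qb,2qb]^n\subset[0,p)^n$. So $H^0(k_1H)\otimes\Oo\to G$ has rank at least $(p/3)^n$ outside codimension two. By a dimension count, a general subspace $W\subset H^0(k_1H)$ of dimension $w=\lceil(p/3)^n\rceil-1$ gives a subbundle $W\otimes\Oo\subset G$ outside codimension two.

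\medskip
\noindent\textbf{Step 3}. We prove that $h^1(U,\Ff(k_1))\leq Cp^n$.

For a bundle $\mathcal T$ of rank $n$, the Cartier operator on its symmetric algebra gives a surjection
\[
\Sym^{p+n(p-1)}\mathcal T\longrightarrow\Fr^*\mathcal T\otimes(\det\mathcal T)^{p-1}.
\]
In our case $\det\mathcal T$ is trivial. Multiplying the sections in \eqref{eq:sym}, we see that $\Fr^*\mathcal T(k_2)|_{S^\circ}$ is globally generated for some $k_2>0$ with $k_2h\leq Cp$. A general set of $n+1$ sections generates it outside finitely many points, with kernel $\Oo(-nk_2)$. Dualizing and extending over these points gives exact sequences
\[
0\to\Ff|_S(l)\to\Oo_S(l+k_2)^{\oplus(n+1)}\to\Oo_S(l+(n+1)k_2).
\]
Therefore
\begin{equation}\label{eq:surface}
h^1(S,\Ff(l))\leq h^0(\Oo_S(l+(n+1)k_2))+(n+1)h^1(\Oo_S(l+k_2)).
\end{equation}

Put $U_i=U\cap X_i$. The sheaf $\Ff|_{U_i}$ is reflexive, so it is the kernel of a map between sums of line bundles $\Oo(a)$. The variety $X_i$ is Cohen--Macaulay and $X_i\setminus U_i$ has codimension at least three. It follows that $H^1(U_i,\Ff(l))=0$ for $l\ll0$. The restriction sequences and \eqref{eq:surface} now give
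\[
h^1(U,\Ff(k_1))\leq\sum_{\alpha\in\mathbb N^{n-2}}h^1(S,\Ff(k_1-|\alpha|))\leq H^n\binom{k_1+(n+1)k_2+n}{n}+O(p^{n-2}).
\]
Here we used $h^0(\Oo_S(l))\leq H^n\binom{l+2}{2}$ for $l\geq0$, and the fact that $\sum_lh^1(\Oo_S(l))$ is bounded independently of $p$. For $p\gg0$ the right side is at most $Cp^n$.

\medskip
\noindent\textbf{Step 4}. We bound $h^1(U,E)$.

On $X^\reg$ we have $E\otimes G\otimes G=\Fr_*(\Fr^*\Omega\otimes\Fr^*G(k_1))$. By \cite{Sun08}, $\Fr^*G$ has a filtration whose graded pieces are subbundles of $\Omega^{\otimes a}(k_1)$, with $0\leq a\leq n(p-1)$. For a fixed rational $0<\delta\leq1/h$, the twist $\mathcal T|_{\ell_0}\langle\delta H\rangle$ is ample in characteristic zero, hence for $p\gg0$. Tensor products of ample bundles are ample. So line subbundles of $\Fr^*\Omega\otimes\Fr^*G(k_1)$ on $\ell_0$ have degree at most $(2k_1+(n+1)p/h)H^n$. Lemma \ref{lem:count} yields $h^0(E\otimes G\otimes G)\leq Cp^{2n}$.

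Where $W\otimes\Oo$ is a subbundle of $G$, the intersection of $W\otimes G$ and $G\otimes W$ is $W\otimes W\otimes\Oo$. Tensoring with $E$ and taking reflexive hulls gives an exact sequence on $U$:
\[
0\to E\otimes W\otimes W\to\bigl(\Fr_*(\Ff(k_1))\otimes W\bigr)^{\oplus2}\to(E\otimes G\otimes G)^{\vee\vee}.
\]
By Step 3, $w^2h^1(U,E)\leq2wCp^n+Cp^{2n}$. Since $w\geq cp^n$, we get $h^1(U,E)\leq C$.

\medskip
\noindent\textbf{Step 5}. We return to characteristic zero and bound the class group.

Weil divisors are $\Qq$-Cartier on $U$, so they have first Chern classes in $H^1(U,E)$. Let $\tilde S\to S$ be a resolution. Restriction to $S$ is injective on class groups \cite{RS06}, and $h^1(\Oo_{\tilde S})=0$ by Kodaira vanishing. Hence the composite
\[
\Cl(X_{\bar\Kk})\otimes\bar\Kk\to H^1(U,E)\to H^1(\tilde S,\Omega^1_{\tilde S})
\]
is injective.
\end{proof}

\begin{cor}\label{cor:alt}
Let $X$ be as in Theorem \ref{thm:class}, but without (b). Suppose that $X$ is $\Qq$-factorial and that every non-zero effective divisor on $X$ is big. Then either the conclusion of Theorem \ref{thm:class} holds, or some big divisor on $X$ has an ample model in a bounded family depending only on $n$.
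\end{cor}

\begin{proof}
If $D$ violates (b), the Khovanskii--Teissier inequality gives $\operatorname{vol}(D)\leq M^n$. The ample model of $D$ exists by \cite{BCHM10}. It is canonical and $K$-trivial, and carries an ample Weil divisor of volume at most $M^n$. Such varieties are bounded by \cite[Corollary 1.6]{Bir23a}.
\end{proof}

\begin{lem}\label{lem:a}
Let $X$ be $\Qq$-factorial and terminal with $K_X\sim0$. If every non-zero movable divisor on $X$ is big, then (a) holds.
\end{lem}

\begin{proof}
Let $\pi\colon\tilde X\to X$ be a resolution on which the map becomes a morphism $g$, and let $A$ be very ample on the target. Then $\pi^*\pi_*g^*A=g^*A+E'$ is big, with $E'$ exceptional. So $E'$ is big on each component $V$ of a general fibre. As $X$ is terminal, $aK_{\tilde X}-E'$ is effective for $a\gg0$. Hence $K_V$ is big.
\end{proof}

\section{Proof of the main theorem}

\begin{prop}\label{prop:mrc}
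Let $(F,B)$ be a Calabi--Yau pair over $\Kk$ of dimension at most $d$, with coefficients in a finite set $\Gamma$. The MRC quotient of a resolution of $F$ has a terminal model $R$ over $\Kk$ with $K_R\sim_\Qq0$. There is $I=I(d,\Gamma)$ such that if $R$ is $J$-free, then $(F,B)$ is $IJ$-free.
\end{prop}

\begin{proof}
Any two such models $R$ are crepant. We use induction on $\dim F$, and may assume that $(F,B)$ is $\Qq$-factorial dlt. If $B=0$ and $F$ is canonical, let $R$ be a terminalization of $F$.

Suppose that $B=0$ and $F$ is not canonical. Then $F$ is uniruled. The general fibre $G$ of its almost holomorphic MRC fibration is klt and rationally connected \cite{HM07}, with $K_G\sim_\Qq0$. So $G$ is not canonical, and its index divides some $l=l(d)$ by \cite[Corollary 1.8]{Bir23b}. Hence some divisor over $F$ has log discrepancy in $\frac1l\mathbb Z\cap(0,1)$. Extracting it and enlarging $\Gamma$, we may assume that $B\neq0$.

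There is $\epsilon=\epsilon(d,\Gamma)\in(0,1)$ such that no log discrepancy of $(F,B)$ lies in $(0,\epsilon)$. Otherwise, extracting divisors with log discrepancies decreasing to zero would contradict the global ACC \cite[Theorem 1.5]{HMX14}. As $F$ is smooth at the generic point of each lc centre, $F$ is $\epsilon$-lc.

A $K_F$-MMP is crepant for $(F,B)$ and ends with a Mori fibre space over some $W$. Its geometric generic fibre is an $\epsilon$-lc Fano variety, so is bounded by \cite{Bir21}. The boundary on it is anticanonical with coefficients bounded below, so the pair is log bounded. By Proposition \ref{prop:bounded}(1), the generic fibre is $I_1$-free for a bounded $I_1$. It is rationally connected, so $W$ and $F$ have the same MRC quotient. We conclude by Lemma \ref{lem:tower} and induction.
\end{proof}

\begin{prop}\label{prop:decomp}
Let $R$ be a canonical variety of dimension $n$ over $\Kk$ with $K_R\sim_\Qq0$, and fix a decomposition of $R_{\bar\Kk}$. There are a function field $\Kk'\supset\Kk$ and varieties $Y_0',\dots,Y_s'$ over $\Kk'$, geometrically quasi-\'etale covers of the factors, with the following property. If every $Y_i'$ is $I$-free, then $R$ is $aI$-free, where $a$ depends only on $n$.
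\end{prop}

\begin{proof}
\noindent\textbf{Step 1}. We define a decomposition over an extension of $\Kk(R)$ of bounded degree.

Put $\Kk_1=\Kk(R)$, and let $x\in R^\reg(\Kk_1)$ be the tautological point. The Galois group of $\Kk_1$ acts on $\Pi=\pi_1^{\text{\'et}}(R^\reg_{\bar\Kk_1},x)$. A pointed quasi-\'etale cover is defined over an extension of $\Kk_1$ exactly when its subgroup is stable under the Galois group of that extension. The decomposition $\prod Y_i$, with $Y_0$ abelian, gives an open subgroup $\prod\Pi_i$. As $\Pi$ is topologically finitely generated, this contains an open characteristic subgroup $\Pi'$. Let $R'$ be the corresponding cover, defined over $\Kk_1$.

Geometrically, the tangent sheaf of $R'$ is the sum of the pull-backs $\mathcal T_i$ of the tangent sheaves of the factors. The sheaf $\mathcal T_0$ is trivial. The other factors and their quasi-\'etale covers have stable tangent sheaves \cite{GKP16}, and no vector fields or $1$-forms. Computing on a product cover of $R'$, we find that $\operatorname{Hom}(\mathcal T_i,\mathcal T_{i'})=0$ for $i\neq i'$, and that $\mathcal T_i$ is simple for $i\geq1$. So the non-zero $\mathcal T_i$ are the images of the primitive central idempotents of $\operatorname{End}(\mathcal T_{R'})$. In particular, the Galois group permutes them.

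Each $\mathcal T_i$ is therefore defined over an extension $\Kk'/\Kk_1$ of degree $e\leq n!$. So is its leaf through the base point, whose fundamental group has image $\Pi'\cap\Pi_i$. Thus the pointed cover $\pi\colon\tilde R\to R_{\Kk'}$ with group $\prod(\Pi'\cap\Pi_i)$ is defined over $\Kk'$. It is geometrically a product. The function field of each factor is the field of first integrals of the complementary foliation. Hence $\tilde R=\prod Y_i'$ over $\Kk'$.

\medskip
\noindent\textbf{Step 2}. We descend freeness.

By Lemma \ref{lem:formal}(3), $\tilde R$ is $I$-free. Take a non-zero regular $\tilde\omega\in\Lambda_I(\tilde R)$ and a non-zero $\omega\in\Lambda_r(R)$, for some $r$. Then $\tilde\omega^r=\phi\,\pi^*\omega^I$ with $\phi\in\Kk'$. By Lemma \ref{lem:formal}(1) and (2), $u(\phi)\geq0$ for all $u$ trivial on $\Kk$. So $\phi$ is algebraic over $\Kk$.

As $\pi$ is \'etale at the base point, the value of $\tilde\omega$ there is an element
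\[
\tau\in\Kk'\otimes_{\Kk_1}\bigl(\Omega^n_{\Kk_1/\Kk}\bigr)^{\otimes I}\qquad\text{with}\qquad\tau^r=\phi\,\omega^I.
\]
Its norm to $\Kk_1$ is a rational $eI$-canonical form on $R$, whose $r$-th power is $\operatorname{Nm}(\phi)\omega^{eI}$. Since $\Kk$ is algebraically closed in $\Kk_1$, we have $\operatorname{Nm}(\phi)\in\Kk$. Thus $\Lambda_{eI}(R)\neq0$. Now $R_{\Kk'}$ is $eI$-free by Lemma \ref{lem:formal}(1). The algebraic closure of $\Kk$ in $\Kk'$ has degree at most $e$, so Lemma \ref{lem:formal}(4) finishes the proof.
\end{proof}

\begin{prop}\label{prop:symp}
For each $n$ there is an integer $I$ such that every variety $Y$ of dimension $n$ over a function field, which is geometrically abelian or primitive symplectic, is $I$-free.
\end{prop}

\begin{proof}
By \cite[Theorem C]{EFG25}, this holds with $I$ depending on $n$ and, in the symplectic case, on $b_2(Y)$. It remains to bound $b_2$ for complex primitive symplectic varieties, and we may assume $b_2\geq4$. A $\Qq$-factorial terminalization does not decrease $b_2$. By \cite{BL22}, it has a locally trivial deformation $X$ which is projective, $\Qq$-factorial and terminal of Picard number one. Moreover, $b_2(X)=2+h^1(X,\Omega_X^{[1]})$. Apply Lemma \ref{lem:a} and Corollary \ref{cor:alt} over $\Cc$. Either $h^1(X,\Omega_X^{[1]})\leq C$, or $X$ itself lies in a bounded family. In both cases $b_2(X)$ is bounded.
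\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cases}]
Case (1) is an instance of (3), and so is case (2) by \cite[Theorem A]{EFG25}. In Theorem \ref{thm:hlx} the morphism $X\to Z$ does not change, so it suffices to treat Conjecture \ref{conj:ps}.

Let $R$ be given by Proposition \ref{prop:mrc}. Geometrically it is isomorphic in codimension one to the reduced fibre in the hypothesis. Choose a decomposition of $R_{\bar\Kk}$ dominating the cover which corresponds to the given decomposition. The splitting of the tangent sheaf is unique, by Step 1 of the proof of Proposition \ref{prop:decomp}. So the new factors are isomorphic in codimension one to quasi-\'etale covers of the given ones. Hence the Calabi--Yau varieties among the $Y_i'$ of Proposition \ref{prop:decomp} lie in $\mathcal C$. Propositions \ref{prop:bounded}(2) and \ref{prop:symp} make all $Y_i'$ free with a bounded constant. Propositions \ref{prop:decomp} and \ref{prop:mrc} then do the same for $R$ and for the generic fibre of $f$.
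\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
A Calabi--Yau factor can occur only if the fibre is not uniruled, which forces the horizontal boundary to vanish. The decomposition is then a single terminal threefold. The general fibre of a fibration on such a threefold is an elliptic curve, an abelian surface or a K3 surface. Apply Theorem \ref{thm:cases}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence of (1) and (2) is \cite[Theorem 1.4]{HLX23}, and $(2)\Rightarrow(3)\Rightarrow(4)$ is clear. Propositions \ref{prop:mrc}, \ref{prop:decomp} and \ref{prop:symp} give $(3)\Rightarrow(2)$.

Let $\rho_d$ be at least every constant $C$ of Theorem \ref{thm:class} in dimensions at most $d$, chosen non-decreasing in $d$. We prove $(4)\Rightarrow(3)$ by induction on $d$, so we may assume (2) in dimensions less than $d$. Let $F$ be a geometrically irreducible Calabi--Yau variety of dimension $d$ over $\Kk$, in the sense of Definition \ref{defn:icy}. We must show that $F$ is $I$-free for a bounded $I$. A \emph{model} will mean a birational model with canonical singularities and trivial canonical class. All models are crepant to $F$.

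\medskip
\noindent\textbf{Step 1}. We reduce to a model on which all non-zero effective divisors over $\Kk$ are big.

If a model has a contraction over $\Kk$ onto a variety of dimension strictly between $0$ and $d$, then Lemma \ref{lem:tower} and induction finish the proof. Suppose that no model has one.

Let $D\neq0$ be an effective divisor which is not big, on a $\Qq$-factorial model $F'$. By \cite[Theorem 1.1]{HJL26}, \cite{OAI26a}, a $(K_{F'}+\epsilon D)$-MMP with scaling, for small $\epsilon>0$, ends with a model on which $D$ is semiample. The associated morphism is not birational, so by our assumption it is constant. Hence $D$ is contracted, and in particular $D$ is not movable.

Applied to a terminal model, this shows that condition (a) holds, by Lemma \ref{lem:a}. Applied repeatedly, it lowers the Picard number until we reach a $\Qq$-factorial model $F_1$ on which every non-zero effective divisor is big. By Corollary \ref{cor:alt} and Proposition \ref{prop:bounded}(1), we may assume that $\Cl((F_1)_{\bar\Kk})$ has rank at most $\rho_d$.

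\medskip
\noindent\textbf{Step 2}. We pass to the geometric fibre.

By Minkowski's bound, the Galois group acts trivially on $\Cl((F_1)_{\bar\Kk})_\Qq$ over an extension $\Kk'$ of bounded degree. By Lemma \ref{lem:formal}(4), we may work over $\Kk'$. Repeat the contractions of Step 1, starting from a small $\Qq$-factorialization of $(F_1)_{\Kk'}$. Either we finish by Lemma \ref{lem:tower}, or we reach a $\Qq$-factorial model $F_2$ on which every non-zero effective divisor over $\Kk'$ is big.

The geometric class group of $F_2$ is a quotient of that of $F_1$. So each geometric divisor on $F_2$ is $\Qq$-linearly equivalent to the average of its conjugates. Therefore $(F_2)_{\bar\Kk}$ is $\Qq$-factorial of Picard number at most $\rho_d$, and all its non-zero effective divisors are big.

If $(F_2)_{\bar\Kk}$ is an irreducible Calabi--Yau variety, then (4) applies. Otherwise all its Calabi--Yau factors have dimension less than $d$, and we conclude by Propositions \ref{prop:decomp} and \ref{prop:symp} and induction.
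\end{proof}

\end{document}
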